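\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\C{\mathbb{C}}
\def\Ch{\hat{\mathbb{C}}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Circle domains and hyperbolic convex hulls]{A short proof of the Luo--Wu theorem on circle domains and hyperbolic convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Wu showed that the Poincar\'e metrics of circle domains are exactly the metrics found on the boundaries of hyperbolic convex hulls of circle type sets. We give a short proof. Both directions follow from one length--area inequality, applied to two explicit cut-off functions.
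\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}

A domain in the Riemann sphere $\Ch$ is a \emph{circle domain} when each component of its complement is a closed round disk or a point. The complement is then said to be of \emph{circle type}. Koebe's conjecture of 1908 asserts that every domain in $\Ch$ has a conformal model of this kind.

Regard $\Ch$ as the sphere at infinity of hyperbolic space $\H^3$, and let $C(Y)\subset\H^3$ be the convex hull of a closed set $Y\subset\Ch$. We give $\partial C(Y)$ its path metric. If $C(Y)$ is two-dimensional, $\partial C(Y)$ stands for the double of $C(Y)$ along its edge. One form of the Weyl problem asks whether every complete hyperbolic surface of genus zero is isometric to $\partial C(Y)$ for some $Y$ of circle type. Luo and Wu showed that this question is equivalent to Koebe's, by proving the following theorem.

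\begin{theorem}[Luo--Wu \cite{LW}]\label{main}
{\rm (a)} Let $U$ be a circle domain with at least three boundary points. Then $U$, with its Poincar\'e metric, is isometric to $\partial C(Y)$ for some closed set $Y$ of circle type.

{\rm (b)} Let $Y$ be a closed set of circle type with at least three points. Then $\partial C(Y)$ is isometric to some circle domain with its Poincar\'e metric.
\end{theorem}

This paper gives a short proof of Theorem \ref{main} that treats the two parts together. Apart from elementary facts, it uses the four known theorems stated in \S\ref{known}.

\subsection{History and comparison with earlier proofs}

Koebe \cite{Ko} settled his conjecture for finitely connected domains, and He and Schramm \cite{HS} for countably connected ones. Schramm \cite{Schr} then introduced transboundary extremal length and used it to uniformize domains whose complementary components are uniformly fat. Convex surfaces with finitely many ends were constructed by Rivin \cite{Ri} and Schlenker \cite{Schl}.

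Luo and Wu approximate by surfaces with finitely many ends. They prove, separately for (a) and (b), that the approximating maps are equicontinuous up to the boundary, and they extend these maps across the holes. Their estimates rest on a duality theorem for transboundary extremal length and on Reshetnyak's theory of surfaces of bounded curvature. Zhao \cite{Zh} adapted their argument to extend (a) to metrics of curvature at least $-1$. Close to (b) is the work of Li and Rajala \cite{LR}, who carry Schramm's theorem over to metric spheres by means of quasiconformal uniformization. A proof of Koebe's conjecture itself has been announced \cite{OAI}. It would give (b) at once, and we do not use it.

From \cite{LW} we keep the approximation scheme, and the idea of bounding the Euclidean area of a convex surface by projecting the sphere at infinity onto it. Giving weights to the holes and averaging over a sparse sequence of annuli are Schramm's devices. Giving one hole the weight zero appears in \cite{LR} and \cite{Zh}. Lemma \ref{LA} is a version, with holes, of the area argument behind Besicovitch's inequality \cite{Be}. Proposition \ref{limit} is a variant of Alexandrov's convergence theorem for convex surfaces \cite{Al}.

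The simplification comes from choosing test functions whose level sets are connected on both surfaces. A sphere centered on $\C$ cuts the plane in a circle, and it cuts a convex surface in a convex curve. The intermediate value theorem then replaces the duality theorem and the separation arguments. We need no curve families, no equicontinuity at the boundary, no extension across holes and no isothermal coordinates.

\subsection{Organization of the paper}

Section \ref{prelim} contains the preliminaries and an outline. The area estimate is proved in \S\ref{secarea} and the length--area inequality in \S\ref{secenergy}. In \S\ref{seclimit} we pass to the limit in a sequence of isometries. Theorem \ref{main} is proved in \S\ref{secproof}.

\section{Notation, preliminaries, and outline of the proof}\label{prelim}

\subsection{Notation}

We use the upper half-space $\H^3=\{(z,t):z\in\C,\ t>0\}\subset\R^3$ and identify $\C$ with the plane $t=0$. The Euclidean distance is $|x-y|$, the hyperbolic distance is $d(x,y)$, and $B(p,r)$ is a closed Euclidean ball in $\R^3$. For $p\in\C$, this ball cuts out a hyperbolic half-space.

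Closures and Hausdorff limits are taken in $\R^3$, and area means Euclidean two-dimensional Hausdorff measure. The length $\ell(\gamma)$ of a path is always hyperbolic: it is measured in $\H^3$, or in the Poincar\'e metric of the domain containing $\gamma$.

A \emph{disk} is a closed round disk in $\C$, possibly of radius zero. For a compact set $Z\subset\C$, let $Z^*$ be the union of $Z$ and the bounded components of $\C\setminus Z$. Thus $\Ch\setminus Z^*$ is a domain containing $\infty$.

\subsection{Basic facts about convex surfaces}

Let $K\subset\H^3$ be a closed hyperbolically convex set of dimension $2$ or $3$ which is bounded in $\R^3$. Its \emph{ideal set} is $Y=\overline K\cap\C$. Let $S=\partial K$, doubled if $\dim K=2$, and let $\iota:S\to\H^3$ be the natural map. This map is proper and preserves lengths. The nearest point projection $\H^3\to K$ is $1$-Lipschitz \cite{EM}. The following facts are read off from the Klein model, where $K\cup Y$ is a compact Euclidean convex set.

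\medskip\noindent
{\bf (C1)} \emph{There is a homeomorphism $S\cup Y\to\Ch$ which fixes $Y$ pointwise.} If $\dim K=3$, project radially from an interior point. If $\dim K=2$, do the same within the plane of $K$ and then double.

Consequently a homeomorphism $f$ from a domain $\Ch\setminus X$ onto $S$ pairs the components of $X$ bijectively with those of $Y$, as a homeomorphism between planar domains does. A sequence $z_k$ accumulates only on a given component if and only if $f(z_k)$ accumulates only on its \emph{partner}.

\medskip\noindent
{\bf (C2)} \emph{If $\dim K=3$, then $S\cup Y$ meets the closure of any hyperbolic plane or half-space in a connected set.} Indeed, $S\cup Y$ is the boundary of a Euclidean convex body.

\medskip\noindent
{\bf (C3)} \emph{Give $W=\H^3\setminus K$ its path metric. A $1$-Lipschitz map from $W$ to a complete metric space has boundary values that form a $1$-Lipschitz map on $S$.} If $\dim K=3$, the boundary values are limits along rays from a fixed interior point. If $\dim K=2$, they are limits along normals, taken from opposite sides for the two sheets. The assertion holds because a path in $S$ can be pushed into $W$ with an arbitrarily small change of length. In the first case, dilate it slightly. In the second, move it off the plane and around the edge.

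\medskip\noindent
{\bf (C4)} \emph{If compact sets $Y_n\subset\C$ converge to $Y$, then $C(Y_n)\cup Y_n$ converges to $C(Y)\cup Y$.} This is the continuity of the Euclidean convex hull.

\subsection{Four known theorems}\label{known}

\begin{theorem}[Thurston; see {\cite[Theorem 1.12.1]{EM}}]\label{thurston}
If $Y\subsetneq\Ch$ is closed and has at least three points, then $\partial C(Y)$ is a complete hyperbolic surface in its path metric.
\end{theorem}

\begin{theorem}[Koebe \cite{Ko}]\label{koebe}
A Riemann surface homeomorphic to a finitely connected planar domain is conformally equivalent to a circle domain.
\end{theorem}

\begin{theorem}[Schlenker \cite{Schl}]\label{schlenker}
Let $-1<\kappa<0$. Consider a complete metric of constant curvature $\kappa$ on a sphere with finitely many holes, all of whose ends are funnels. This metric is induced on a smooth convex surface in $\H^3$ whose boundary at infinity is a finite union of disjoint round circles.
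\end{theorem}

By (C1), the ideal set of the convex set bounded by this surface is a finite union of disjoint round disks. A version for $\kappa=-1$ is quoted in \cite[\S7]{LW}, and it would serve equally well below.

\begin{theorem}[Hejhal \cite{He}]\label{hejhal}
Let compact sets $X_n\subset\C$ converge to a set $X$ with at least three points, and let $U_n=\Ch\setminus X_n^*$ and $U=\Ch\setminus X^*$. Then the universal covering maps from the unit disk to $U_n$ that send $0$ to $\infty$, suitably rotated, converge locally uniformly to a universal covering map of $U$.
\end{theorem}

Here $U$ is the Carath\'eodory kernel of the $U_n$. It follows that the Poincar\'e metrics converge locally uniformly on $U$. It also follows that, for each $R$, the Poincar\'e balls of radius $R$ about $\infty$ in $U_n$ lie in a fixed compact subset of $U$ for large $n$.

\subsection{Outline of the proof of Theorem \ref{main}}

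Approximate the given circle type set by finite unions of disks. Theorem \ref{schlenker} or Theorem \ref{koebe} supplies a matching surface on the other side, and a subsequence of the matching maps converges to an isometry. It remains to see that each component $Q$ of the new limit set is round.

The approximation provides a disk $D$ as a candidate for $Q$. If some $q\in\partial Q$ lies outside $D$, we take a cut-off function $v$ around $q$, and a cut-off function $u$ of very small energy around a corresponding point on the given side. Connectedness forces the map $(u,v)$ to cover the unit square. The length--area inequality says that its image has small area.

\section{An area estimate for convex surfaces}\label{secarea}

\begin{lemma}\label{arealemma}
Let $S$ be the boundary of a three-dimensional closed convex set $K\subset\H^3$. Then $\area(S\cap B(p,r))\le324\pi r^2$ for all $p\in\C$ and $r>0$.
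\end{lemma}

\begin{proof}
After a similarity we may take $p=0$ and $r=1$. At each $x=(z,t)\in S$ choose a supporting plane, and let $\xi\in\Ch$ be the endpoint of the outward normal ray. For two points $x\ne x'$ of $S$ we claim that
\begin{equation}\label{cross}
\frac{|x-x'|\,|x-\xi|\,|x'-\xi'|}{t\,t'\,|\xi-\xi'|}\le 2,
\end{equation}
where an endpoint at $\infty$ is handled by continuity. The left side is invariant under isometries $T$ of $\H^3$, since $|Ta-Tb|^2=|T'(a)||T'(b)||a-b|^2$ and $T$ multiplies the height of $x$ by $|T'(x)|$. So assume that $x=(0,1)$ and $x'=(0,R)$ with $R>1$. Both rays make an angle of at least $\pi/2$ with the segment $[x,x']\subset K$. Hence $|\xi|\le1$ and $|\xi'|\ge R$, and the left side of \eqref{cross} is at most
\[
\frac{(R-1)\cdot\sqrt2\cdot\sqrt2\,|\xi'|}{R\,(|\xi'|-1)}\le2 .
\]

For $x\in S\cap B(0,1)$ we have $t(1+|\xi|)\le t(2+|x-\xi|)\le3|x-\xi|$. So on this set \eqref{cross} gives
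\[
|x-x'|\le\frac{18\,|\xi-\xi'|}{(1+|\xi|)(1+|\xi'|)},
\]
which is at most $9$ times the chordal distance from $\xi$ to $\xi'$. Thus $S\cap B(0,1)$ is a $9$-Lipschitz image of a subset of the unit sphere.
\end{proof}

\section{Transboundary energy and a length--area inequality}\label{secenergy}

\subsection{Matchings}

\begin{definition}
A \emph{matching} $(X,K,f)$ consists of the following data:
\begin{itemize}
\item a finite union $X$ of disjoint disks, containing at least three points;
\item a three-dimensional closed convex set $K\subset\H^3$, bounded in $\R^3$, whose ideal set $Y$ is a finite union of disjoint disks;
\item a homeomorphism $f$ from $U=\Ch\setminus X$ onto $S=\partial K$ which multiplies the lengths of all paths by a constant $c\ge1$.
\end{itemize}
The components of $X$ are the \emph{holes} of $U$, and those of $Y$ are the holes of $S$.
\end{definition}

Write $\Sigma=S\cup Y$, and let $D'$ denote the partner of a hole $D$. The \emph{graph} of the matching is
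\[
G=\{(z,f(z)):z\in U\}\ \cup\bigcup_{D\text{ a hole of }U}D\times D'\ \subset\ \Ch\times\Sigma .
\]
It is compact by (C1). Its projections to $\Ch$ and to $\Sigma$ are surjective, and their fibers are points or disks. A closed surjection with connected fibers pulls back connected sets to connected sets. Therefore:

\medskip\noindent
{\bf (G)} \emph{The preimage in $G$ of a connected subset of $\Ch$ or of $\Sigma$ is connected.}

\subsection{Energy estimates}

Let $M$ be either $U$ or $S$. For a compactly supported function $u\in C^1(\R^3)$, with $u(\infty)=0$, put
\[
E_M(u)=\int_M|\nabla u|^2+\sum_{D\text{ a hole of }M}(\osc_Du)^2 .
\]
Here $\nabla u$ is the gradient in $\R^3$, the integral is with respect to Euclidean area, and $\osc_Du=\max_Du-\min_Du$. If $A$ is a hole of $M$, we write $E_M^A(u)$ for the same expression without the term $D=A$.

Fix a $C^1$ function $\chi$ which equals $1$ on $[0,1]$, decreases strictly on $[1,2]$, vanishes on $[2,\infty)$ and satisfies $|\chi'|\le2$. For $p\in\C$ and $r>0$ let
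\[
u_{p,r}(x)=\chi(|x-p|/r).
\]

\begin{lemma}\label{bump}
There is an absolute constant $C_0$ such that $E_M(u_{p,r})\le C_0$ for every matching, both choices of $M$, and all $p$ and $r$.
\end{lemma}

\begin{proof}
The gradient is at most $2/r$ and vanishes outside $B=B(p,2r)$. So the integral is bounded by an absolute constant, trivially if $M=U$ and by Lemma \ref{arealemma} if $M=S$.

For a hole $D$, let $J_D$ be the segment in which $D\cap B$ meets a line through $p$ and the center of $D$, and let $|J_D|$ be its Euclidean length. The function $|x-p|$ takes the same values on $J_D$ as on $D\cap B$, so $\osc_Du_{p,r}\le2|J_D|/r$. The disks with diameters $J_D$ lie in the disjoint sets $D\cap B$. Comparing areas gives $\sum|J_D|^2\le16r^2$, so the holes contribute at most $64$.
\end{proof}

\begin{lemma}\label{LA}
Let $\{M,M'\}=\{U,S\}$, and let $u,v\in C^1(\R^3)$ have compact support. Regard $u$ as a function on $G$ through the projection to the side of $M$, and $v$ through the projection to the side of $M'$. If $v$ vanishes on the partner of a hole $A$ of $M$, then the image of $(u,v):G\to\R^2$ has area at most $\sqrt{E_M^A(u)\,E_{M'}(v)}$.
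\end{lemma}

\begin{proof}
The map $f:U\to\R^3$ is locally Lipschitz. Let $\lambda|dz|$ be the Poincar\'e metric of $U$, and let $t$ be the height of $f$. Comparing the lengths of segments in a unit direction $e$ with the lengths of their images gives $|\partial_ef|=c\lambda t$ almost everywhere. Taking three directions, we see that $df$ is a Euclidean similarity almost everywhere.

Parametrize the first part of $G$ by $U$. Then $u$ and $v$ become locally Lipschitz functions $\tilde u$ and $\tilde v$ on $U$, and the area formula for $f$ yields
\[
\int_U|\nabla\tilde u|^2\le\int_M|\nabla u|^2,\qquad \int_U|\nabla\tilde v|^2\le\int_{M'}|\nabla v|^2 .
\]
The Jacobian of $(\tilde u,\tilde v)$ is at most $|\nabla\tilde u||\nabla\tilde v|$. The product of a hole $D$ of $M$ and its partner $D'$ is mapped onto a rectangle, which is degenerate when $D=A$. Hence the image of $G$ has area at most
\[
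\int_U|\nabla\tilde u||\nabla\tilde v|+\sum_{D\ne A}\osc_Du\cdot\osc_{D'}v .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Hausdorff convergence and the limit isometry}\label{seclimit}

The result of this section concerns only the interiors of the surfaces. Objects attached to the $n$-th matching carry the subscript $n$.

\begin{proposition}\label{limit}
Let $(X_n,K_n,f_n)$ be matchings with $c_n\to1$, such that $o_n=f_n(\infty)$ is a point of maximal height in $K_n$. Suppose that
\[
X_n\to X,\qquad Y_n\to Y,\qquad \overline{K_n}\to C(Y)\cup Y,
\]
where the compact sets $X,Y\subset\C$ have at least two points each, and one of them has at least three. Then both have at least three points. Moreover, a subsequence of $f_n$ converges locally uniformly on $U=\Ch\setminus X^*$ to $\iota\circ F$, where $F:U\to\partial C(Y^*)$ is a surjective isometry.
\end{proposition}

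\begin{proof}
We may assume that $o_n\to o$. This is a highest point of $C(Y)$, and it lies in $\H^3$ because $Y$ has at least two points.

\smallskip
\emph{Step 1: $X$ has at least three points.} Suppose that $X$ has only two. Then $Y$ has at least three. Let $L\ni\infty$ be the perpendicular bisector of the two points of $X$. It is the core circle of round annuli in $U_n$ whose moduli tend to infinity. By the Schwarz lemma its length in $U_n$ tends to $0$, so $f_n(L)\to o$. The line $L$ divides the holes of $U_n$, and hence those of $S_n$, into two nonempty classes. By (G), a connected subset of $\Sigma_n$ which misses $f_n(L)$ cannot meet both classes.

If points of $Y_n$ from different classes converge to $y$ and $y'$, then $o$ lies on a geodesic from $y$ to $y'$. Otherwise some closed half-space would miss $o$ and have neighborhoods of $y$ and $y'$ in its ideal boundary, and (C2) would give a connected set of the forbidden kind. Pass to a subsequence, choose such limits $y,y'$, and approximate a third point $y''\in Y$ by points of $Y_n$ from a fixed class. Then $o$ also lies on the geodesic from $y''$ to one of $y,y'$. This is impossible.

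\smallskip
\emph{Step 2: $Y$ has at least three points.} Suppose that $Y=\{a,b\}$, so that $C(Y)$ is a semicircle with top point $o$. Let $P_n$ be the vertical plane through $o_n$ perpendicular to $b-a$. For large $n$ there are points of $Y_n$ on both sides of $P_n$, and the convex set $\overline{K_n}\cap P_n$ shrinks to $o$. So its relative boundary $\gamma_n=\Sigma_n\cap P_n$ is a loop in $S_n$ through $o_n$ whose length tends to $0$. By Theorem \ref{hejhal}, $f_n^{-1}(\gamma_n)$ tends to $\infty$, and so it eventually misses a fixed disk containing all the $X_n$. Lift this disk to $G_n$ and project it to $\Sigma_n$. By (G), the result is a connected set which contains $Y_n$ and misses $P_n$. This is a contradiction.

\smallskip
\emph{Step 3: limits of the maps and of their inverses.} By Theorem \ref{hejhal} and the Arzel\`a--Ascoli theorem, a subsequence of $f_n$ converges locally uniformly to a $1$-Lipschitz map $f:U\to\H^3$.

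Put $K=C(Y^*)$, $S=\partial K$ and $W=\H^3\setminus K$. The complement of $C(Y)$ is the union of the open half-spaces over the open round disks in $\Ch\setminus Y$. Two such half-spaces meet exactly when their disks do. So $W$ is a component of $\H^3\setminus C(Y)$. It follows that each compact subset of $W$ misses $K_n$ for large $n$, and that $d(w,K_n)\to d(w,K)$ for $w\in W$.

Let $\pi_n$ be the nearest point projection to $K_n$, and define
\[
g_n=f_n^{-1}\circ\pi_n:\ \H^3\setminus\operatorname{int}K_n\to U_n .
\]
This map does not increase lengths, and $g_n(o_n)=\infty$. A fixed high point of $W$ is joined to $o_n$, outside $\operatorname{int}K_n$, by a path of bounded length: go straight up from $o_n$ and then horizontally. By Theorem \ref{hejhal} and the Arzel\`a--Ascoli theorem again, a subsequence of $g_n$ converges locally uniformly to a map $g:W\to U$ which is $1$-Lipschitz for the path metrics. The point $f(g(w))=\lim\pi_n(w)$ is at distance $d(w,K)$ from $w$. So the boundary values given by (C3) form a $1$-Lipschitz map $g:S\to U$ with
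\begin{equation}\label{inverse}
f\circ g=\iota .
\end{equation}

\smallskip
\emph{Step 4: $g:S\to U$ is a surjective isometry.} By \eqref{inverse}, $g$ is proper. It preserves lengths, because every path $\gamma$ in $S$ satisfies
\[
\ell(\gamma)=\ell(f\circ g\circ\gamma)\le\ell(g\circ\gamma)\le\ell(\gamma).
\]
If $\dim K=3$, then \eqref{inverse} also shows that $g$ is injective.

If $\dim K=2$, then $Y^*=Y$, and we must separate the two copies $x^\pm\in S$ of a relative interior point $x$ of $K$. Place $K$ horizontally in the Klein model. For large $n$, the part of $S_n$ over a small fixed disk $\Delta\subset K$ about $x$ consists of two disjoint graphs, both tending to $\Delta$. Let $x_n^\pm$ be their points over $x$. A path in $S_n$ from $x_n^+$ to $x_n^-$ has to leave the cylinder over $\Delta$, so its length is bounded below independently of $n$. On the other hand $g_n(x_n^\pm)\to g(x^\pm)$, because the $g_n$ are $1$-Lipschitz along the vertical segments leading outward from $x_n^\pm$. Hence $g(x^+)\ne g(x^-)$.

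In both cases $g$ is a proper continuous injection between surfaces, and $U$ is connected. By invariance of domain $g$ is a homeomorphism, and since it preserves lengths it is an isometry. Take $F=g^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Let $Z$ be the given set of circle type, that is, $Z=\Ch\setminus U$ in part (a) and $Z=Y$ in part (b). After a M\"obius transformation $Z\subset\C$, and then $Z^*=Z$. Choose a finite or infinite list of distinct components of $Z$ whose union is dense in $Z$. Every component of positive radius is on the list. Let $Z_n$ be the union of the closed $\delta_n$-neighborhoods in $\C$ of the first $n$ members, or of all members if there are fewer. Here the numbers $\delta_n>0$ tend to $0$ and are so small that these disks are disjoint. Then $Z_n\to Z$.

\subsection{The matchings for part (a)}

Put $X_n=Z_n$ and $c_n=1+1/n$. Apply Theorem \ref{schlenker} to the Poincar\'e metric of $\Ch\setminus X_n$ with lengths multiplied by $c_n$, which has curvature $-c_n^{-2}$. Move the resulting convex set so that the point corresponding to $\infty$ is $(0,1)$ and the set lies in $B(0,1)$. We obtain matchings $(X_n,K_n,f_n)$ in which $f_n(\infty)$ is the highest point of $K_n$. After passing to a subsequence, $Y_n\to Y$.

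Define $\rho_n\to0$ by $\tanh^2\rho_n=1-c_n^{-2}$. By the Gauss equation, this number is the product of the principal curvatures of $S_n$. Let $H$ be a closed half-space whose closure misses $Y_n$, so that $K_n\cap H$ is compact. If the greatest distance from a point of $K_n\cap H$ to $\partial H$ is $\rho>0$, then $S_n$ touches an equidistant surface from its convex side. At that point both principal curvatures are at least $\tanh\rho$, so $\rho\le\rho_n$. As $H$ is arbitrary, $K_n$ lies within distance $\rho_n$ of its subset $C(Y_n)$. By (C4), $\overline{K_n}\to C(Y)\cup Y$. This limit contains $(0,1)$, so $Y$ has at least two points. Thus Proposition \ref{limit} applies, with $X=Z$.

\subsection{The matchings for part (b)}

Put $Y_n=Z_n$, $K_n=C(Y_n)$ and $c_n=1$. By (C1) and Theorems \ref{thurston} and \ref{koebe}, there is a conformal map $f_n$ from a finitely connected circle domain $\Ch\setminus X_n$ onto the complete hyperbolic surface $\partial K_n$. It is an isometry, by the uniqueness of the Poincar\'e metric. Use a M\"obius transformation of the domain to arrange that $f_n(\infty)$ is a highest point of $K_n$, that $0\in X_n$, and that $X_n$ has diameter $1$. After passing to a subsequence, $X_n$ converges to a set $X$ with at least two points. By (C4), Proposition \ref{limit} applies, with $Y=Z$.

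\subsection{The limit set is of circle type}

In both cases we now have an isometry $F$ from $U=\Ch\setminus X^*$ onto $\partial C(Y^*)$, and $f_n\to f=\iota\circ F$ locally uniformly. One of the sets $X^*,Y^*$ is $Z$. Call the other one $Z'$. Its complement is connected, so it remains to prove that its components are disks.

To treat both parts at once, define maps $\phi,\psi$ on $U$ by
\[
(\phi,\psi)=(\mathrm{id},f)\ \text{ in part (a)},\qquad(\phi,\psi)=(f,\mathrm{id})\ \text{ in part (b)}.
\]
Let $M_n$ be the surface of the $n$-th matching whose holes make up $Z_n$, and let $M_n'$ be the other surface.

Let $Q$ be a component of $Z'$, and let $A$ be its partner in $Z$ under $F$. Choose a hole $A_n$ of $M_n$ nearest to $A$. Then $\dist(p,A_n)\to0$ for every $p\in A$, and each other hole of $M_n$ is the $\delta_n$-neighborhood of a component of $Z$ different from $A$. After passing to a subsequence, the partners $A_n'$ converge to a disk $D\subset Z'$.

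\begin{lemma}\label{key}
$\partial Q\subset D$.
\end{lemma}

\begin{proof}
Suppose that $q\in\partial Q\setminus D$. By (C1) there are points $z_k\in U$ with $\psi(z_k)\to q$, and we may assume that $\phi(z_k)$ converges to a point $p\in A$.

\smallskip
\emph{The function $v$.} Choose $r$ so that $B(q,2r)$ misses both $D$ and $\psi(\infty)$, and put $v=u_{q,r}$. For large $n$, $v$ vanishes on $A_n'$. Fix a path $\beta$ in $U$ from $\infty$ to a point $z$ with $|\psi(z)-q|<r$.

\smallskip
\emph{The function $u$.} Fix an integer $N>C_0^2$. Choose $r_1$ so that $B(p,2r_1)$ misses the compact set $\phi(\beta)$. Given $r_j$, only finitely many components of $Z$ have diameter at least $r_j/4$. So we can choose $r_{j+1}<r_j/12$ such that $B(p,3r_{j+1})$ misses all of these except possibly $A$. Put
\[
u=\frac1N\sum_{j=1}^Nu_{p,r_j}.
\]
Once $\delta_n<r_N$, any hole of $M_n$ other than $A_n$ which meets $B(p,2r_{j+1})$, with $j<N$, lies in $B(p,r_j)$. Hence at most one summand is nonconstant on such a hole. The gradients of the summands have disjoint supports. Lemma \ref{bump} therefore gives
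\begin{equation}\label{small}
E_{M_n}^{A_n}(u)\le\frac{C_0}{N},\qquad E_{M_n'}(v)\le C_0 .
\end{equation}

\smallskip
\emph{The image of $(u,v)$.} Fix $k$ with $|\phi(z_k)-p|<r_N$ and $|\psi(z_k)-q|<r$. Take $n$ large, and regard $u$ and $v$ as functions on $G_n$ as in Lemma \ref{LA}. The set $\{u=1\}$ is the preimage of the ball $B(p,r_N)$. For $0<s<1$, the set $\{v=s\}$ is the preimage of a sphere centered at $q$. Such balls and spheres meet $\Ch$ in connected sets, and they meet $\Sigma_n$ in connected sets by (C2). So, by (G), all these subsets of $G_n$ are connected.

Since $f_n\to f$, the set $\{u=1\}$ contains the point $(z_k,f_n(z_k))$, where $v=1$. Since $A_n$ meets $B(p,r_N)$, it also contains a point over $A_n$, where $v=0$. Along the lift of $\beta$ to $G_n$ we have $u=0$, while $v$ passes from $0$ to $1$. By the intermediate value theorem, each set $\{v=s\}$ with $0<s<1$ contains a point where $u=1$ and a point where $u=0$. As this set is connected, $u$ takes every value in $[0,1]$ on it. Thus
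\[
(u,v)(G_n)\supset[0,1]\times(0,1).
\]
Lemma \ref{LA} and \eqref{small} now give $1\le C_0^2/N$, contrary to the choice of $N$.
\end{proof}

The disk $D$ is a connected subset of $Z'$, and by Lemma \ref{key} it meets $Q$. So $D\subset Q$. The connected set $\Ch\setminus D$ misses $\partial Q$ and contains the point $\infty\notin Q$, so it misses $Q$. Therefore $Q=D$, and $Z'$ is of circle type. This proves both parts of Theorem \ref{main}. \qed

\end{document}
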